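\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\title{Bistable waves at every population density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population in $\R^d$, $d\ge2$, in which a gene has two alleles, $A$ and $a$. Heterozygotes are selected against, and $A$ has an advantage in recruitment and in competition for space. We prove that, however small the advantage and whatever the population density, $A$ has positive probability of sweeping out from a bounded region at linear speed, and that it takes over almost surely from any positive initial frequency. With no advantage, no such sweep is possible. Earlier results of this kind require the population to be close to a deterministic limit. The proof slowly rotates the ancestry of a sampled site, and combines this with two variance inequalities.
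\end{abstract}

\section{Introduction and main results}

When heterozygotes are less fit than both homozygotes, a rare allele is selected against even if it would be the better one once fixed. In a well-mixed population the outcome is then decided by the initial frequencies. In a spatial population one expects the fitter homozygote to advance in a wave from any large region that it occupies, so that the initial frequencies do not matter. This picture underlies the theory of moving hybrid zones \cite{Bar}, and it is the starting point for the study of genealogies by Etheridge and Penington \cite{EP}. It has been justified when genetic drift is weak compared with the difference in fitness. Our aim is to prove it with no such assumption, for an isotropic population in two or more dimensions.

We first recall what is known. The model is defined in Section~\ref{sec:model} and the results are stated in Section~\ref{sec:results}.

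\subsection*{High density: the bistable equation}

In the absence of genetic drift, the frequency of $A$ is modelled by
\begin{equation}\label{eq:pde}
\partial_t p=\tfrac m2\Delta p+s_0\,p(1-p)(2p-1+\alpha),
\end{equation}
where $\alpha\in(0,1)$ measures the advantage of $AA$ over $aa$. Plane fronts move at speed $\alpha\sqrt{ms_0/2}$ and are stable \cite{FM}, and a large enough ball of $A$ expands at this speed \cite{AW}.

Etheridge and Penington \cite{EP} show that a one-dimensional Moran model follows such a front as the density $N$ tends to infinity, and that the genealogy at the front converges to Kingman's coalescent. For the corresponding stochastic PDE, the fluctuations of the front are identified in \cite{EFHP}. In higher dimensions, takeover by the fitter type is known for particle systems with fast stirring \cite{DN}, and for small perturbations of the voter model when $d\ge3$ \cite{CDP}. Hybrid zones with $\alpha=0$ move by curvature flow in a limit in which genetic drift disappears \cite{EFP}. Each of these results fixes $\alpha$ and then approaches the deterministic equation.

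\subsection*{Finite density: founder control}

Suppose instead that the density is fixed and the advantage is small. A region of $A$ must then be very large before it tends to grow. On that scale the front is rough, and \eqref{eq:pde} gives no control over it. If neither type can invade the other, one speaks of \emph{founder control}. Durrett and Levin \cite{DL} argued that founder control should not occur in spatial stochastic models. Neuhauser and Pacala \cite{NP} conjectured, for their lattice model, that it is confined to the case of exactly equal fitness.

Monotonicity and symmetry between the types cannot be enough to prove this. Toom's north-east-centre majority rule has both properties, yet it erodes finite islands of either type, and continues to do so under a small bias \cite{Too,BG}. The geometry of the interaction has to enter. We use invariance under rotations.

\subsection{Definition of the model}\label{sec:model}

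Fix $d\ge2$, $N>0$, $R>0$, $s_0\in[0,1]$ and $\beta,\gamma\ge0$. As in \cite{EP}, we call alleles \emph{individuals}. An individual is specified by its type and by the place and time $(y,r)\in\R^d\times\R$ of its birth. A point $(x,t)$ at which we inspect the population is called a \emph{site}.

Individuals compete for space. Let
\[
\kappa(x,u)=|x|+u+\frac1{u-1}\quad\text{for }u>1,\qquad \kappa(x,u)=\infty\quad\text{for }u\le1 .
\]
The \emph{vigour} at the site $(x,t)$ of an individual born at $(y,r)$ is
\[
\frac{e^{\beta}}{\kappa(x-y,t-r)}\quad\text{if it has type }A,\qquad
\frac{e^{-\beta}}{\kappa(x-y,t-r)}\quad\text{if it has type }a .
\]
Thus vigour decreases with distance. It is zero before maturity at age $1$, and then rises and falls with age. A site is \emph{held} by the type of the most vigorous individual there, with ties going to $A$. Let $\mathcal A_t$ be the set of $x$ such that $(x,t)$ is held by $A$.

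Births are driven by Poisson processes. Let $\nu$ be the law of a triple $(y_1,y_2,y_3)$ of uniform points of the ball $B(0,R)$ which are independent with probability $s_0$, and all equal otherwise. Let $\omega^A$ and $\omega^a$ be independent Poisson processes of \emph{proposals} $(x,t,y_1,y_2,y_3)$, with intensities
\[
Ne^{\gamma}\,dx\,dt\,d\nu\qquad\text{and}\qquad Ne^{-\gamma}\,dx\,dt\,d\nu .
\]
A proposal \emph{samples} the three sites $(x+y_i,t)$. If it is accepted, an individual of the corresponding type is born at $(x,t)$. Given a measurable initial frequency $p_0:\R^d\to[0,1]$, the rules are as follows.
\begin{enumerate}
\item For $t\le0$, proposals are accepted independently, with probability $p_0(x)$ for type $A$ and $1-p_0(x)$ for type $a$.
\item For $t>0$, a proposal is accepted if at least two of its three sites are held by its own type.
\end{enumerate}
Only individuals older than $1$ compete, so the process is defined by induction over unit time intervals.

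If $A$ holds a proportion $p$ of $B(x,R)$, then the two types are born at $x$ at rates $Ne^\gamma\psi(p)$ and $Ne^{-\gamma}\psi(1-p)$, where
\[
\psi(p)=p+s_0\,p(1-p)(2p-1),\qquad \psi(p)+\psi(1-p)=1 .
\]
Selection against heterozygotes therefore acts by majority vote, as in \cite{EP,EFP}. To first order in $s_0$ and $\gamma$, the proportion of $A$ among newborns is $p+p(1-p)(s_0(2p-1)+2\gamma)$, and we recover the nonlinearity in \eqref{eq:pde}. The parameter $N$ sets the population density. The parameters $\beta$ and $\gamma$ are the advantages of $A$ in competition and in recruitment.

\subsection{Main results}\label{sec:results}

Let $D_t=\operatorname{dist}(0,\R^d\setminus\mathcal A_t)$ be the radius of the largest ball about the origin that is held entirely by $A$. Our first result says that any advantage is enough for a sweep.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $N,R>0$, $s_0\in[0,1]$ and $\beta,\gamma>0$. Put $h=\min(\beta,\gamma,1/2)$ and
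\[
W=\Big\{\liminf_{t\to\infty}\frac{D_t}{t}\ge\frac h{300}\Big\}.
\]
\begin{enumerate}
\item[(a)] If $\int p_0>0$, then $\P(W)>0$.
\item[(b)] As $L\to\infty$, $\P(W)\to1$ uniformly over $p_0$ with $p_0=1$ on $B(0,L)$.
\item[(c)] If $p_0$ is a positive constant, then $\P(W)=1$. The same holds if $p_0$ is a stationary ergodic random field with positive mean, independent of the proposals.
\end{enumerate}
\end{theorem}

The lower bound on the speed does not depend on $N$ or $s_0$. In particular, no amount of genetic drift or of selection against heterozygotes can stop the wave. Our second result shows that the advantage cannot be dispensed with.

\begin{theorem}\label{thm:equal}
Suppose that $\beta=\gamma=0$ and that $p_0$ vanishes outside a cube of side $L$. Then $\E|\mathcal A_t|\le L^d$ for every $t>0$. In particular, $\liminf_{t\to\infty}D_t<\infty$ almost surely.
\end{theorem}

Together, the theorems establish the prediction of \cite{DL,NP} for this model. To our knowledge it has not previously been proved for a population model in $d\ge2$ at a fixed density and an arbitrarily small advantage.

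We stress that the proof uses both $\beta>0$ and $\gamma>0$, and that it needs continuous rotations. It does not cover $d=1$, nor the lattice model of \cite{NP}. We also do not identify the limiting speed or the genealogy at the front.

\subsection{Strategy of the proof}

The advantage $\beta$ allows us to move the proposals. If each birth point is displaced relative to each later site by a small fraction of the time between them, then vigours change by a factor close to $1$, and a small increase in $\beta$ compensates for this. The advantage $\gamma$ measures influence: the derivative of a probability in $\gamma$ is the total effect of adding a single proposal.

Start with $A$ on a half-space $H$, and ask whether the origin is held by $a$ at a large time $T$. With no advantage this has probability about $1/2$. That alone says little, since the origin might lie in a wide mixed region where the answer is decided by the last few generations.

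To exclude this, we rotate the proposals born at time $T-u$ about the origin, through an angle that grows from $0$ to $\pi$ linearly in $\log u$. The ancestry of the origin spreads at a roughly linear rate, so the required increase in $\beta$ tends to zero. The rotation leaves the recent past unchanged and exchanges $H$ with its complement. Under majority voting, the two half-spaces cannot both give the answer $a$. Hence the probability of $a$ is at most $1/2$ \emph{conditionally on the recent past}. Slowly varying rotations go back to the Mermin--Wagner theorem \cite{MW,FP}. There their cost is paid in energy, whereas here it is paid for by the selective advantage.

It follows that the answer depends on the distant past. A shear along the boundary of $H$ shows that no small part of the distant past has much influence. Talagrand's inequality \cite{Tal} then makes the probability of $a$ fall sharply with $\gamma$. The use of translations to make influences small is in the spirit of \cite{FK,BKS}. The idea of absorbing a discretisation error in a change of parameter is taken from \cite{BR}.

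At this point $a$ is rare, but we need it to be absent, because rare survivors can cooperate. Since $a$ is rare, its descendants can be followed while examining few proposals. The OSSS inequality \cite{OSSS}, used for sharp phase transitions in \cite{DRT}, turns this into a probability of survival that is smaller than any power of $T$, outside one exceptional event common to all locations. So half-spaces of $A$ advance, and therefore large balls do too.

In Section~\ref{sec:mainproof} we deduce Theorem~\ref{thm:main} from two propositions. Section~\ref{sec:tools} collects our tools, and the propositions are proved in Sections~\ref{sec:rare} and~\ref{sec:absent}. Theorem~\ref{thm:equal} is proved in Section~\ref{sec:equal}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Say that one population \emph{dominates} another if its set of $A$ individuals is larger and its set of $a$ individuals is smaller. By induction over unit time intervals, the population increases in this order if we add $A$-proposals, remove $a$-proposals, increase $\beta$, or increase the initial population. We may therefore assume that $\beta=\gamma=h\in(0,1/2]$. Let
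\[
\eps=h/8,\qquad \rho=\sqrt{\log T},\qquad T'=T+T/\log T,
\]
where $T$ is a large parameter. Positive constants $c,C$ may change from line to line, and depend only on $d,N,R,s_0,h$. All estimates are for $T$ sufficiently large.

Let $\kappa_A$ and $\kappa_a$ be the reciprocals of the largest vigours of the two types at a site. In the \emph{truncated model}, we change the rule for holding a site to
\begin{equation}\label{eq:trunc}
\text{the site is held by $a$ if and only if }\ \kappa_a<\min(\kappa_A,\rho).
\end{equation}
This model is monotone in the same sense. In it we allow any $\beta\in[0,\log2]$, and we allow $\gamma\in[0,1/2]$ to depend on time. We say that it is \emph{started from} $S\subset\R^d$ if $p_0$ is the indicator of $S$. Throughout, $H=\{x\in\R^d:x_1<0\}$.

Only individuals within distance $2\rho$, and with age in $(1,2\rho)$, affect \eqref{eq:trunc}. So all the proposals that can affect the site $(x,t)$, and all the sites that they sample, lie in its \emph{cone}
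\begin{equation}\label{eq:cone}
\{(y,r):\ -2\rho\le r\le t,\ |y-x|\le3\rho(t-r)\}.
\end{equation}

The two propositions below are the main steps. The first says that $a$ becomes rare at the boundary of $H$.

\begin{prop}\label{prop:rare}
In the truncated model started from $H$, with $\beta=\gamma=2\eps$, the site $(0,T)$ is held by $a$ with probability at most $e^{-c\rho}$.
\end{prop}

The second says that, with a slightly larger advantage, $a$ disappears from a ball of radius proportional to $T$.

\begin{prop}\label{prop:absent}
In the truncated model started from $H$, with $\beta=\gamma=h$, the probability that an $a$ individual is born in $B(0,\eps T/4)\times[T'-2\log T,T']$ is at most $e^{-c\rho}$.
\end{prop}

We now pass from half-spaces to balls, and remove the truncation.

\begin{lemma}\label{lem:ball}
Let $L$ be large, $T=L/\log^2L$ and $L'=L+\eps T/17$. There is an event $F_L$ with $\P(F_L^c)\le e^{-c\rho}$, which depends only on proposals born after time $-2\rho$, is increasing in $\omega^A$ and decreasing in $\omega^a$, and has the following property. Suppose that in $B(0,L)\times[-2\rho,0]$ every $A$-proposal is accepted and no $a$-proposal is accepted. Then on $F_L$, in the original model, $A$ holds every site of
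\begin{equation}\label{eq:sites}
\big(B(0,L/2)\times[0,T']\big)\ \cup\ \big(B(0,L'+R)\times[T'-\log T,T']\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider first the truncated model started from $B(0,L)$. Since $\rho T=o(L)$, the cones of the sites in the first part of \eqref{eq:sites} lie above $B(0,L)$, and these sites are held by $A$.

For the second part, cover $B(0,L+\eps T/16)$ by at most $C(\log L)^{2d}$ balls $B(x_0,\eps T/4)$ with $0<|x_0|\le L-\eps T/16$. Births in such a ball up to time $T'$ depend only on proposals within distance $4\rho T$ of $x_0$. If $y$ is within this distance and $(y-x_0)\cdot x_0<0$, then
\[
|y|^2\le|x_0|^2+16\rho^2T^2<L^2 .
\]
We may therefore compare with the process started from the half-space $\{y:(y-x_0)\cdot x_0<0\}$. By Proposition~\ref{prop:absent} and isotropy, with probability at least $1-e^{-c\rho}$ no $a$ is born in $B(0,L+\eps T/16)\times[T'-2\log T,T']$. In that case $A$ holds all of \eqref{eq:sites}.

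Next consider the \emph{pessimistic} model, in which $A$ holds a site if and only if $\kappa_A\le\kappa_a$ and $\kappa_A<\rho$. This rule agrees with \eqref{eq:trunc} whenever $\min(\kappa_A,\kappa_a)<\rho$. Given the past, births occur at total rate at least $Ne^{-h}$ per unit volume. So a space-time cube of side $\rho/(20d)$ contains no birth with probability at most $e^{-c\rho^{d+1}}\le e^{-c(\log T)^{3/2}}$. A union bound over a grid of such cubes shows that, with probability at least $1-1/T$, we have $\min(\kappa_A,\kappa_a)<\rho$ throughout $B(0,3L)\times[0,T']$. The two models then agree on \eqref{eq:sites}.

Let $F_L$ be the event that $A$ holds \eqref{eq:sites} in the pessimistic model started from $B(0,L)$. It has the required probability and monotonicity. The pessimistic rule is less favourable to $A$ than the original one, and it ignores individuals older than $2\rho$. Under the hypothesis of the lemma, the original process therefore dominates the pessimistic one from time $-2\rho$ onwards.
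\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $L_0$ and $t_0$, let $T_k,T_k',\rho_k$ correspond to $L_k$ as in Lemma~\ref{lem:ball}, and set
\[
L_{k+1}=L_k+\eps T_k/17,\qquad t_{k+1}=t_k+T_k' .
\]
Let $F$ be the intersection of the events $F_{L_k}$, the $k$th being shifted in time by $t_k$. Each interval $[2^j,2^{j+1}]$ contains at most $Cj^2$ of the $L_k$. Hence
\[
\P(F^c)\le C\sum_{j\ge\log_2L_0-1}j^2e^{-c\sqrt j}\longrightarrow0\qquad\text{as }L_0\to\infty .
\]
Since $2\rho_{k+1}\le\log T_k$, the conclusion of the lemma at step $k$ implies its hypothesis at step $k+1$. If the hypothesis holds at step $0$, then on $F$ we have $D_t\ge L_k/2$ for $t\in[t_k,t_{k+1}]$ and all $k$. As $L_k/t_{k+1}\to h/136$, the event $W$ occurs. Taking $t_0=0$ proves (b).

For (a), choose $L_0$ so large that $\P(F)\ge1/2$ and $\int_{B(0,L_0)}p_0>0$, and let $t_0=2\rho_0+2$. Let $E$ be the event that an $A$ individual is born in $B(0,L_0)\times[-1,0]$ and that there are no $a$-proposals in $B(0,10L_0)\times[-10L_0,t_0]$. It has positive probability. On $E$, at each site of $B(0,L_0+R)\times[2,t_0]$ we have $\kappa_A\le3L_0<\kappa_a$, so the hypothesis holds at step $0$. Among the proposals on which $F$ depends, conditioning on $E$ only removes some of type $a$. Thus $\P(W)\ge\P(E)/2>0$.

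For (c), the event $W$ is invariant under spatial translations. The proposals, with their acceptance variables, are mixing under translations, so together with $p_0$ they are ergodic. Now (a) gives $\P(W)=1$.
\end{proof}

\section{Comparison lemmas and variance inequalities}\label{sec:tools}

From here until the end of Section~\ref{sec:absent}, we work with the truncated model.

\subsection{Moving the proposals}

Let $\varphi(x,u)=\log\min(\kappa(x,u),2\rho)$. This is a Lipschitz function which is constant for $u\le1$. For $u>1$, almost everywhere,
\begin{equation}\label{eq:lip}
|\nabla_x\varphi|\le\frac1u,\qquad |\partial_u\varphi|\le\frac{3\rho}u .
\end{equation}
For the second bound, note that where $\kappa<2\rho$ we have $u|\partial_u\kappa|/\kappa\le u/(u-1)\le1+2\rho$. By \eqref{eq:trunc}, a site $z$ is held by $a$ exactly when there is an $a$ individual, born at $z'$ say, such that
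\begin{equation}\label{eq:hold}
\varphi(z-z')+\beta<\log\rho\qquad\text{and}\qquad\varphi(z-z')+\beta<\varphi(z-z'')-\beta
\end{equation}
for the birth point $z''$ of every $A$ individual.

The next lemma is deterministic. In it, a site that we wish to observe is counted among the sampled sites.

\begin{lemma}\label{lem:move}
Consider two realisations with competitive advantages $\beta+\eta\le\log2$ and $\beta\ge0$ respectively, where $\eta\ge0$. Suppose that the proposals of the second are obtained by moving the birth points and sampled sites of the first. Suppose also that the same proposals belong to the initial period in both, and that the same ones among them are accepted.

If the move changes $\varphi(z-z')$ by at most $\eta$ for every sampled site $z$ and birth point $z'$, then the first realisation dominates the second, with proposals identified through the move. Moreover, a site held by $a$ in the first is, after the move, held by $a$ in the second. For this last conclusion at a given site, the bound on $\varphi$ is needed only for $z$ in its cone.
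\end{lemma}

\begin{proof}
We use induction over unit intervals of time in the first realisation. Suppose that $z$ is held by $a$ there, through the individual born at $z'$. This individual is older than $1$, so it is also accepted in the second realisation. The first inequality in \eqref{eq:hold}, which holds with $\beta+\eta$ before the move, holds with $\beta$ after it.

Now take an $A$ individual of the second realisation, born at $z''$ before the move. If $\varphi(z-z'')=\log2\rho$, then after the move $\varphi-\beta\ge\log2\rho-\eta-\beta\ge\log\rho$, and the second inequality follows from the first. Otherwise $z''$ lies in the cone of $z$ and is older than $1$. By induction it is accepted in the first realisation, and the second inequality is again preserved.

So the moved site is held by $a$. Applying this to the three sites sampled by each proposal completes the induction.
\end{proof}

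As a first application, we shift the point of observation in space and time. Given the population $\xi$ born up to a time $r_0$, write $\P^b_\xi$ for the law of its continuation with $\beta=\gamma=b$. Let $G(z)$ be the event that an $a$ individual is born within space-time distance $5\rho$ of $z$.

\begin{lemma}\label{lem:steer}
Let $0\le b\le6\eps$ and $\ell\ge5\rho$. Suppose that $z$ has time coordinate at least $r_0+2\ell$, and that $|y|\le\eps\ell$ and $|\sigma|\le\eps\ell/(6\rho)$. Then
\[
\P_\xi^{b+2\eps}\big(G(z)\big)\le\P^b_\xi\big(G(z+(y,\sigma))\big).
\]
The same holds with $G(z)$ replaced by the event that $z$ is held by $a$.
\end{lemma}

\begin{proof}
Let $\chi$ be $0$ up to time $r_0$, equal to $1$ after time $r_0+\ell$, and linear in between. Move all points by $(x,r)\mapsto(x+y\chi(r),r+\sigma\chi(r))$. By \eqref{eq:lip}, this changes $\varphi$ by at most $|y|/\ell+6\rho|\sigma|/\ell\le2\eps$, so Lemma~\ref{lem:move} applies. The Jacobian lies in $[e^{-\eps},e^{\eps}]$. Starting from $\gamma=b+2\eps$, the moved $A$-proposals therefore have intensity at least $Ne^b$, and the moved $a$-proposals have intensity at most $Ne^{-b}$. The result follows by monotonicity.
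\end{proof}

\subsection{Pairing the proposals}

On a time interval where $\gamma=0$, we may take $\omega^A=\omega^a$ instead of taking them independent. We then say that the proposals are \emph{paired}. This does not change the law of the population. Indeed, given the past, the sets of acceptable $A$-proposals and $a$-proposals in the next unit of time are complementary. In either construction, the accepted proposals are independent Poisson processes on these two sets.

With paired proposals the birth points do not depend on the types, and types are passed down by majority vote along the ancestry. The following lemma is the only place in the proof of Theorem~\ref{thm:main} where we use that selection acts \emph{against} heterozygotes.

\begin{lemma}\label{lem:pair}
Let $\beta=\gamma=0$, and use the same paired proposals to run the processes started from $H$ and from $H^c$. Then no site is held by $a$ in both.
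\end{lemma}

\begin{proof}
Initially no individual has type $a$ in both processes. Suppose that this is true of all individuals born up to time $k$. At a site with time at most $k+1$, a most vigorous individual then has type $A$ in at least one process, so the site is not held by $a$ in both. Any two majorities of three sites intersect. Hence no individual born up to time $k+1$ has type $a$ in both.
\end{proof}

\subsection{Influences}

Write $\omega=(\omega^A,\omega^a)$, and let $\mu$ be its intensity. For a bounded function $f$ of the proposals in a bounded region, and a further proposal $\zeta$, let $\nabla_\zeta f=f(\omega+\delta_\zeta)-f(\omega)$. The \emph{influence} of a set $S$ of proposals is
\[
I(S)=\int_S\E|\nabla_\zeta f|\,\mu(d\zeta).
\]
Suppose that $f$ is decreasing in $\omega^A$ and increasing in $\omega^a$, and that the recruitment advantage $\gamma_v(r)$ at time $r$ is a Lipschitz function of a parameter $v$. Russo's formula for Poisson processes \cite[Chapter~19]{LP} gives, for almost every $v$,
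\begin{equation}\label{eq:russo}
-\frac{d}{dv}\E f=\int\partial_v\gamma_v(r)\,\E|\nabla_\zeta f|\,\mu(d\zeta),
\end{equation}
where $r$ is the time of $\zeta$.

We use two published inequalities for a function $g$ of finitely many independent random variables. Let $g^{(i)}$ be its value when the $i$th variable is resampled independently, and put $\iota_i=\E|g-g^{(i)}|$.

\emph{Talagrand's inequality} (\cite{Tal}; see \cite{CL} for unequal parameters). If the variables are Bernoulli with parameters in $[p_*,1-p_*]$, if $0\le g\le1$, and if $\max_i\iota_i\le\tau\le1/2$, then
\begin{equation}\label{eq:tal}
\Var g\le C\,\frac{\log(2/p_*)}{\log(1/\tau)}\sum_i\iota_i .
\end{equation}

\emph{The OSSS inequality} (\cite{OSSS}; see \cite{DRT} for Poisson variables). Suppose that $g$ takes values in $\{0,1\}$ and is determined by an algorithm that examines the variables one at a time, each choice depending on the values already seen. If $\pi_i$ is the probability that the $i$th variable is examined, then
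\begin{equation}\label{eq:osss}
\Var g\le\sum_i\pi_i\,\iota_i .
\end{equation}

To relate $\iota_i$ to influences, we use that a Poisson variable $X$ with mean $\lambda$ satisfies
\begin{equation}\label{eq:poi}
(m+1)\,\P(X>m)\le e^\lambda\lambda\,\P(X=m).
\end{equation}
If the $i$th variable is the restriction of $\omega$ to a set $S$, then deleting its points one at a time, in random order, and applying \eqref{eq:poi} gives
\begin{equation}\label{eq:resample}
\iota_i\le2\,\E|g(\omega)-g(\omega\setminus S)|\le2e^{\mu(S)}I(S).
\end{equation}
We also need a version of \eqref{eq:tal} for Poisson counts.

\begin{lemma}\label{lem:counts}
Let $X_1,\dots,X_M$ be independent Poisson variables with means $\lambda_i\in[e^{-C\rho},1]$, where $M\le T^C$. Let $0\le g\le1$, and suppose that $d_i:=\lambda_i\E|g(X+e_i)-g(X)|\le T^{-1/40}$ for all $i$. Then
\[
\Var g(X)\le C\rho^{-1}\sum_id_i+T^{-1}.
\]
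\end{lemma}

\begin{proof}
Let $k=\lceil\log T\rceil$. Replacing each $X_i$ by $\min(X_i,k)$ changes the variance and each $d_i$ by at most $CM/k!$. This is smaller than any power of $T$, so we may assume that $g$ depends only on the truncated counts.

Write $\min(X_i,k)=\sum_{j=1}^kB_{i1}\cdots B_{ij}$, where the $B_{ij}$ are independent Bernoulli variables with parameters
\[
\P(X_i\ge j\mid X_i\ge j-1)\in\big[\lambda_i/(ek),\,1-1/e\big].
\]
Let $\partial_{im}$ be the mean absolute change in $g$ when $X_i$ goes from $m$ to $m+1$. Resampling $B_{ij}$ gives $\iota_{ij}\le2\sum_{m\ge j-1}\P(X_i>m)\partial_{im}$. By \eqref{eq:poi},
\[
\sum_j\iota_{ij}\le2\sum_m(m+1)\P(X_i>m)\,\partial_{im}\le2e\,d_i .
\]
Now apply \eqref{eq:tal}, with $\log(2/p_*)\le C\rho$ and $\log(1/\tau)\ge c\rho^2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:rare}}\label{sec:rare}

We interpolate through processes in which the recruitment advantage is switched off shortly before time $T$. Let $\ell=T^{1/4}$, and for $v\in[0,1]$ let
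\[
n_v=T-(2-v)T^{1/2},\qquad \gamma_v(r)=\eps(1+v)\min\Big(1,\frac{(n_v-r)^+}{\ell}\Big).
\]
Start from $H$. Let $f_\beta$ be the indicator that $(0,T)$ is held by $a$ when the competitive advantage is $\beta$, and let $q(v,\beta)=\E f_\beta$ under the recruitment advantage $\gamma_v$.

For now fix $v$ and $\beta\in[\eps,2\eps]$, and write $f=f_\beta$ and $q=q(v,\beta)$. After time $n_v$ we have $\gamma_v=0$, and we take the proposals to be paired. Let $\cT$ be the $\sigma$-algebra that they generate. We call the proposals born before $n_v$ \emph{early}. The first lemma is the key to the proof.

\begin{lemma}\label{lem:twist}
Almost surely $\E[f\mid\cT]\le1/2$. Consequently $\E\Var(f\mid\cT)\ge q/2$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to prove the first statement with $\gamma=0$ at all times. Write $f_0$ and $f_0^*$ for the indicators that $(0,T)$ is held by $a$ in the processes with $\beta=0$ started from $H$ and from $H^c$. Clearly $f\le f_0$.

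Define an angle $\theta(r)$ by
\[
\theta(r)=\begin{cases}0&\text{if }T-r\le T^{2/3},\\[2pt]
\pi\Big(\dfrac{3\log(T-r)}{\log T}-2\Big)&\text{if }T^{2/3}\le T-r\le T,\\[6pt]
\pi&\text{if }r\le0.\end{cases}
\]
Let $\Phi$ rotate all points at time $r$ about the origin, in the $(x_1,x_2)$-plane, through the angle $\theta(r)$. The map $\Phi$ fixes the proposals born after $n_v$ and preserves the law of the early ones. In the initial period it exchanges $H$ and $H^c$, up to a null set.

Take a site $(x,t)$ with $t<T$ in the cone of $(0,T)$, and a birth point at a time $r<t$. Since rotations are isometries, $\Phi$ changes the distance between them by at most
\[
|x|\,|\theta(t)-\theta(r)|\le3\rho(T-t)\cdot\frac{3\pi(t-r)}{(T-t)\log T}=\frac{9\pi}{\rho}\,(t-r).
\]
Distances from $(0,T)$ itself are unchanged. By \eqref{eq:lip}, $\varphi$ changes by at most $9\pi/\rho\le\beta$. Lemma~\ref{lem:move} now gives $f(\omega)\le f_0^*(\Phi\omega)$. Therefore
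\[
2\,\E[f\mid\cT]\le\E[f_0\mid\cT]+\E[f_0^*\mid\cT].
\]
Each term on the right is unchanged if the early proposals are also paired. Then $f_0+f_0^*\le1$ by Lemma~\ref{lem:pair}. This proves the first statement, and the second follows because $f$ is an indicator.
\end{proof}

It remains to bound the conditional variance from above. Let $I$ be the influence on $f$ of all early proposals, and let $I'$ be the influence of those born in $(n_v-\ell,n_v)$. Both are computed conditionally on $\cT$. We have $\partial_v\gamma_v\ge\eps$ before time $n_v-\ell$, and $\partial_v\gamma_v\ge\eps T^{1/4}$ on $(n_v-\ell,n_v)$. Each $\nabla_\zeta f$ has a fixed sign, so its mean absolute value is not affected by the pairing after $n_v$. Hence \eqref{eq:russo} gives
\begin{equation}\label{eq:deriv}
\E I+T^{1/4}\,\E I'\le C\,(-\partial_vq).
\end{equation}

Let $\delta=1/\lceil e^\rho\rceil$. Divide the early proposals into \emph{cells}, according to:
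\begin{itemize}
\item their type;
\item their position, in a cube of the grid $\delta\Z^d$;
\item their time, in an interval of length between $\delta/2$ and $\delta$, where $0$, $n_v-\ell$ and $n_v$ are among the endpoints;
\item their marks $(y_1,y_2,y_3)$, in a piece of diameter at most $C\delta$ and $\nu$-measure at least $c\delta^{3d}$.
\end{itemize}
Each cell has $\mu$-measure in $[e^{-C\rho},1]$, and at most $T^C$ cells meet the cone of $(0,T)$. Let $d_i$ be the influence of the $i$th cell on $f$, conditionally on $\cT$. The next lemma shows that no cell is likely to have much influence.

\begin{lemma}\label{lem:shear}
Let $\eta_1=T^{-1/8}$ and $\Delta=\E[f_{\beta-\eta_1}-f_{\beta+\eta_1}\mid\cT]$. On the event
\begin{equation}\label{eq:good}
\{\Delta\le T^{-1/16},\quad I\le T^{1/16},\quad I'\le T^{-1/16}\},
\end{equation}
we have $d_i\le T^{-1/40}$ for every cell.
\end{lemma}

\begin{proof}
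For cells after time $n_v-\ell$, use $d_i\le I'$.

For the others, take an integer $1\le k\le T^{1/8}$. Let $\Phi_k$ translate the points at time $r$ in the $x_2$ direction by $k\min(1,(n_v-r)^+/\ell)$. This preserves $H$, the law of the early proposals, and the proposals born after $n_v$. It changes $\varphi$ by at most $k/\ell\le\eta_1$. Applying Lemma~\ref{lem:move} in both directions, we see that $f\circ\Phi_k$, like $f$, lies between $f_{\beta+\eta_1}$ and $f_{\beta-\eta_1}$. So $g=f\circ\Phi_k-f$ satisfies $\E[|g|\mid\cT]\le\Delta$.

Let $X_i$ be the number of proposals in a cell $i$ before time $n_v-\ell$. By the Mecke formula and the Cauchy--Schwarz inequality, the conditional influence of this cell on $g$ is at most
\[
\E[X_i|g|\mid\cT]+\E[|g|\mid\cT]\le3\sqrt\Delta .
\]
The map $\Phi_k$ takes cell $i$ onto another cell $i_k$, and the influence of $i$ on $f\circ\Phi_k$ is $d_{i_k}$. Thus $d_i\le d_{i_k}+3\sqrt\Delta$. The cells $i_k$ are distinct, so averaging over $k$ gives
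\[
d_i\le I/\lfloor T^{1/8}\rfloor+3\sqrt\Delta\le T^{-1/40}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Let $\tilde f$ be the conditional expectation of $f$ given $\cT$ and the numbers of proposals in the cells that meet the cone. Moving proposals within their cells does not alter acceptance in the initial period. By \eqref{eq:lip}, it changes $\varphi$ by at most $\eta_2=C\rho\delta$. Lemma~\ref{lem:move} therefore places both $f$ and $\tilde f$ between $f_{\beta+\eta_2}$ and $f_{\beta-\eta_2}$. So
\[
\E\Var(f\mid\cT)\le q(v,\beta-\eta_2)-q(v,\beta+\eta_2)+\E\Var(\tilde f\mid\cT).
\]
The influence of a cell on $\tilde f$ is at most $d_i$. On the event \eqref{eq:good}, Lemmas~\ref{lem:counts} and~\ref{lem:shear} give $\Var(\tilde f\mid\cT)\le CI/\rho+1/T$. By Markov's inequality, \eqref{eq:good} fails with probability at most
\[
T^{1/16}\,\E\Delta+T^{-1/16}\,\E I+T^{1/16}\,\E I'.
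\]
Combining these bounds with Lemma~\ref{lem:twist} and \eqref{eq:deriv},
\begin{align*}
\frac q2\le\frac C\rho(-\partial_vq)+\frac1T&+\big[q(v,\beta-\eta_2)-q(v,\beta+\eta_2)\big]\\
&+T^{1/16}\big[q(v,\beta-\eta_1)-q(v,\beta+\eta_1)\big].
\end{align*}

Now average over $\beta\in[\eps,2\eps]$, and write $\bar q(v)$ for the average of $q$. Since $q$ is monotone in $\beta$ and takes values in $[0,1]$, the two brackets have averages at most $2\eta_2/\eps$ and $2\eta_1/\eps$. We obtain
\[
\bar q(v)\le\frac C\rho\big(-\bar q\,'(v)\big)+C\rho\delta\qquad\text{for almost every }v\in[0,1].
\]
The function $\bar q$ is Lipschitz, so Gronwall's inequality gives $\bar q(1)\le e^{-c\rho}+C\rho e^{-\rho}$. The process with $\beta=\gamma=2\eps$ dominates all those in the average, and the result follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:absent}}\label{sec:absent}

By monotonicity, it suffices to treat the process with $\beta=6\eps$ and $\gamma=8\eps$. Divide $[T,T']$ into layers by setting
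\[
J=\lceil\log^2T\rceil,\qquad \ell_0=\frac{T}{J\log T},\qquad r_j=T+j\ell_0 ,
\]
and let $\xi_j$ be the population born up to time $r_j$. Recall the notation $\P^b_\xi$ and $G(z)$ from Lemma~\ref{lem:steer}. For $0\le j\le J-2$, call a population $\xi$ born up to time $r_j$ \emph{sparse} if
\begin{equation}\label{eq:sparse}
\P_\xi^{6\eps}\big(G(z)\big)\le\frac1J\qquad\text{for all }z\in\mathcal W_j:=B(0,0.3\,\eps T)\times[r_{j+1},T'].
\end{equation}
The point of the next lemma is that \eqref{eq:sparse} holds for all $z$ at once, although the bound in Proposition~\ref{prop:rare} is too weak for a union bound over sites.

\begin{lemma}\label{lem:sparse}
With probability at least $1-e^{-c\rho}$, all of $\xi_0,\dots,\xi_{J-2}$ are sparse.
\end{lemma}

\begin{proof}
Write $\P^{4\eps}_H$ for the law of the process started from $H$ with $\beta=\gamma=4\eps$. Apply Lemma~\ref{lem:steer} with $r_0=0$ and $\ell=T/3$, and then Proposition~\ref{prop:rare}. This shows that under $\P_H^{4\eps}$, each site $(x,t)$ with $|x|\le\eps T/3$ and $|t-T|\le2T/\log T$ is held by $a$ with probability at most $e^{-c\rho}$. An $a$-proposal is accepted only if one of its sites is held by $a$. By the Mecke formula,
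\[
\P_H^{4\eps}\big(G(z)\big)\le C\rho^{d+1}e^{-c\rho}\qquad\text{for }z\in\mathcal W_j .
\]

Choose a net in $\mathcal W_j$ of mesh $\eps\ell_0/(12\rho)$, with at most $(\log T)^C$ points. Suppose that $\xi_j$ is not sparse. By Lemma~\ref{lem:steer} with $\ell=\ell_0/2$, some point $z$ of the net satisfies $\P^{4\eps}_{\xi_j}(G(z))>1/J$. Our process dominates the one with law $\P^{4\eps}_H$, so $\E\big[\P^{4\eps}_{\xi_j}(G(z))\big]\le\P^{4\eps}_H(G(z))$. Markov's inequality and a union bound over $z$ and $j$ now bound the probability of failure by $(\log T)^Ce^{-c\rho}$. Since $\rho=\sqrt{\log T}$, the result follows on reducing $c$.
\end{proof}

Cover $B(0,\eps T/4)\times[T'-2\log T,T']$ by at most $T^{d+1}$ unit space-time cubes, none extending beyond time $T'$. Fix one of them, and let $f$ be the indicator that an $a$ individual is born in it. For a population $\xi$ born up to time $r_j$, let $U_j(\xi)$ be the mean of $f$ when $\xi$ is continued with
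\[
\beta=6\eps,\qquad\gamma=6\eps+\eps j/J .
\]
Each layer that begins with a sparse population reduces this quantity by a constant factor.

\begin{lemma}\label{lem:layer}
If $j\le J-2$ and $\xi$ is sparse, then $\E[U_{j+1}(\xi_{j+1})\mid\xi_j=\xi]\le e^{-c}\,U_j(\xi)$.
\end{lemma}

\begin{proof}
For $v\in[0,1]$, continue $\xi$ with $\beta=6\eps$ and with recruitment advantage
\[
\gamma_v(r)=\begin{cases}6\eps+(1-v)\eps j/J+2\eps v&\text{for }r_j<r\le r_{j+1},\\
6\eps+\eps(j+v)/J&\text{for }r>r_{j+1}.\end{cases}
\]
Let $M(v)$ be the mean of $f$. Then $M(0)=U_j(\xi)$, and $M(1)$ is the left-hand side of the claimed inequality. Each of these processes dominates the one in \eqref{eq:sparse}, so $M(v)\le1/J\le1/2$.

Let $I_1$ and $I_2$ be the influences on $f$ of the proposals born in $(r_j,r_{j+1}]$ and after $r_{j+1}$ respectively. By \eqref{eq:russo},
\begin{equation}\label{eq:Mderiv}
-M'(v)\ge\eps\,(I_1+I_2/J).
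\end{equation}

We bound the variance of $f$ using \eqref{eq:osss}. Divide $(r_j,T']$ into intervals of length between $1/2$ and $1$, with $r_{j+1}$ as an endpoint. Our variables are the restrictions of $\omega$ to \emph{boxes}, each the product of such an interval with a unit cube. By the cone property, every box that can affect $f$ has its centre above $B(0,0.3\,\eps T)$. We may delete all proposals and individuals outside $B(0,\eps T)$, since this changes neither $f$ nor the births within distance $5\rho$ of these centres.

The algorithm goes through the time intervals in order. Whenever it learns of an $a$ individual, including those in $\xi$, it examines every box within space-time distance $4\rho$ of its birth point, whether earlier or later. We claim that after each interval it knows all $a$ individuals born so far, and knows which of the examined proposals born so far were accepted.

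To see this, consider a site in the next interval. Only individuals born in earlier intervals compete for it. If $\kappa_a\ge\rho$, which the algorithm can check, then the site is held by $A$. Otherwise every $A$ individual that could win the site was born within distance $4\rho$ of a known $a$ individual, and so is known. Thus the algorithm can determine the holder of every site in the next interval. An $a$-proposal in this interval can be accepted only if it lies within distance $4\rho$ of a known $a$ individual, in which case it has been examined. This proves the claim, and so the algorithm determines $f$.

A box with centre $z$ is examined only if $G(z)$ occurs. For the boxes after $r_{j+1}$ that can affect $f$, this has probability at most $1/J$ by \eqref{eq:sparse}. For the boxes before $r_{j+1}$ we use the bound $1$. By \eqref{eq:osss}, \eqref{eq:resample} and \eqref{eq:Mderiv},
\[
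\tfrac12M(v)\le\Var f\le C\,(I_1+I_2/J)\le C\,\big(-M'(v)\big).
\]
Integrating over $v\in[0,1]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absent}]
Let $S$ be the event in Lemma~\ref{lem:sparse}. By monotonicity, $\E[f\mid\xi_{J-1}]\le U_{J-1}(\xi_{J-1})$. Applying Lemma~\ref{lem:layer} for $j=J-2,\dots,0$ in turn gives
\[
\E[f\,\mathbf 1_S]\le e^{-c(J-1)}.
\]
The event $S$ is the same for all the cubes. Hence the probability that an $a$ individual is born in any of them is at most $\P(S^c)+T^{d+1}e^{-c(J-1)}$. Since $J\ge\log^2T$, the result follows from Lemma~\ref{lem:sparse}.
\end{proof}

\section{Proof of Theorem~\ref{thm:equal}}\label{sec:equal}

We return to the original model, with $\beta=\gamma=0$. By monotonicity and translation invariance, we may assume that $p_0$ is the indicator of $Q=[0,L)^d$. Use the same paired proposals to run the processes started from all the cubes $Q+Lk$, $k\in\Z^d$.

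Almost surely there is no tie in vigour at any sampled site, nor at a given fixed site. The induction in Lemma~\ref{lem:pair}, with the types exchanged, then shows that a fixed site $(x,t)$ is held by $A$ in at most one of these processes. By translation invariance,
\[
\sum_{k\in\Z^d}\P(x-Lk\in\mathcal A_t)\le1 .
\]
Integrating over $x\in Q$ gives $\E|\mathcal A_t|\le L^d$. The last statement of the theorem follows from Fatou's lemma. \qed

\end{document}
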